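\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx,array}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{informaltheorem}{Main theorem (informal)}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\Sol}{\operatorname{Sol}}
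\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\Need}{\operatorname{Need}}
\newcommand{\problemname}[1]{\textnormal{\textsc{#1}}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Translating Constraints into Generators Is Output-Polynomial\\ Only with Few Subpowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of a system of constraints over a finite domain are closed under every operation that preserves the constraints. They can therefore be described by a list of generators. For linear equations the generators form a basis. For Horn clauses they are the characteristic models, or meet-irreducible closed sets. For positive clauses they include the minimal transversals of a hypergraph. We ask for which kinds of constraints generators can be computed in time polynomial in the input and in the smallest possible output.

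Idziak, Markovi\'c, McKenzie, Valeriote and Willard gave a polynomial-time algorithm for constraint languages with \emph{few subpowers}. In all other cases generating sets can be superpolynomially large, which leaves room for output-polynomial algorithms. In 2026 Babin excluded such an algorithm for Horn clauses, unless $\mathrm P=\mathrm{NP}$.

We exclude it for every remaining finite language with constants, on every finite domain. Either the language has few subpowers, or it is coNP-hard to decide whether a list of solutions generates them all, and no output-polynomial algorithm exists unless $\mathrm P=\mathrm{NP}$. The dichotomy holds for conjunctive queries over the language. It also holds for quantifier-free systems of invariant ternary constraints, with variables ranging over quotients of subdomains. The source of hardness is the failure of congruence modularity, and it occurs even when no Horn structure is present. Under the Exponential Time Hypothesis, the same boundary holds for all finite idempotent algebras when the arity is unrestricted.
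\end{abstract}

\paragraph{AI-assistance disclosure.}
This manuscript, including its proofs, was written by an AI system.

\section{Introduction}

\subsection{One translation problem in several settings}

Constraints make it easy to test a proposed solution. Generators make it easy to produce solutions, and to check that all solutions satisfy some further constraint of the same kind. Gaussian elimination translates the first description into the second for linear equations. For other constraints the shortest list of generators may be exponentially long, so the appropriate question is this:
\begin{quote}
For which constraints can generators be found in time polynomial in the input and in the size of a smallest generating set?
\end{quote}
The cases studied so far differ in the operation under which the solutions are closed.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}YYYY@{}}
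\toprule
Operation & Constraints & Generators & Status \\
\midrule
Mal'tsev, majority, or any cube operation
& Linear equations, group cosets, $2$-clauses
& Compact representations
& Polynomial time~\cite{BD,IMMVW} \\
\addlinespace
$x\wedge y$
& Horn clauses, implications, functional dependencies
& Characteristic models~\cite{Khardon}
& Not output-polynomial unless $\mathrm P=\mathrm{NP}$~\cite{Babin} \\
\addlinespace
$x\vee(y\wedge\neg z)$
& Positive clauses
& Include all minimal transversals
& Not output-polynomial under ETH~\cite{KKW,Mary} \\
\addlinespace
Any other idempotent operations
& All invariant relations
& Generators of a subalgebra
& Classified here \\
\bottomrule
\end{tabularx}
\end{center}

The first row is the class of languages with few subpowers. These are exactly the languages for which every definable relation has a generating set of polynomial size~\cite{BIMMVW}. The next two rows concern particular operations on a two-element set. To our knowledge, no general classification was known.

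\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{The result in plain language.}
Measuring time against the output never helps. Either small generating sets always exist and are easy to find, or they are hard to find even on the instances that have them.
\end{minipage}}
\end{center}

\subsection{The algebraic core}

Let $\Gamma$ be a finite set of relations on a finite set $A$. Its \emph{polymorphisms} are the operations that preserve every relation of $\Gamma$. They turn $A$ into an algebra $\A$. We assume that $\Gamma$ has \emph{constants}, that is, it contains every singleton $\{a\}$. Equivalently for our purposes, $\A$ is \emph{idempotent}: $f(a,\ldots,a)=a$ for every operation $f$.

The solution set $\Sol(I)$ of a system $I$ of invariant constraints is closed under these operations. For a list $\M$ of solutions, let $\Sg(\M)$ be its closure. We study the question
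\[
  \Sg(\M)=\Sol(I)\,?
\]
and the task of producing a list for which the answer is yes. For $\A=(\{0,1\},\wedge)$, closure means closure under intersections. The question is then Babin's comparison of an implicational base with a list of closed sets~\cite{Babin}.

The relevant dividing line is classical. An algebra is called \emph{modular} here if every algebra in the variety it generates has a modular congruence lattice. Few subpowers implies modularity~\cite{BIMMVW}. Barto proved the converse for polymorphism algebras of finite languages~\cite{Barto}.

\subsection{Main theorem and consequences}

\begin{informaltheorem}
Let $\A$ be a finite idempotent algebra that is not modular. Deciding whether a list of solutions generates all solutions is coNP-hard, already for constraints of arity at most three. Unless $\mathrm P=\mathrm{NP}$, generators cannot be computed in output-polynomial time.
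\end{informaltheorem}

As is usual in the algebraic theory of constraints, a variable may range over any quotient of a subalgebra of $\A$. There are four consequences.
\begin{enumerate}[label=\textup{(C\arabic*)}]
  \item \textbf{Finite languages.} For every finite language with constants, generation is either polynomial or not output-polynomial, unless $\mathrm P=\mathrm{NP}$. The boundary is few subpowers.
  \item \textbf{Conjunctive queries.} The same dichotomy holds for queries built from the relations of $\Gamma$ alone. No quotients and no additional relations are needed.
  \item \textbf{All idempotent algebras.} Under the Exponential Time Hypothesis (ETH), a finite idempotent algebra admits output-polynomial generation for constraints of unrestricted arity if and only if it has few subpowers.
  \item \textbf{Size estimation.} In the non-modular case, it is NP-hard even to tell whether a smallest generating set has polynomial or exponential size.
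\end{enumerate}

The closest earlier classifications concern the comparison of two conjunctive queries~\cite{BCV} and the learnability of conjunctive queries~\cite{CV}. Their lower bounds also start from a failure of modularity, but they use existential quantifiers and do not concern generating sets. Our additional task is to exhibit a short generating set for an exponentially large solution set, with every auxiliary variable visible and with very little information about the operations.

\subsection{Proof idea and scope}

Every non-modular idempotent algebra contains a \emph{switch}: an invariant ternary constraint saying that two variables are equal unless a third variable is switched off. This is a form of the pentagons used in~\cite{BCV,Oprsal}. We derive it directly and make both of its domains minimal.

Given a formula, we connect two vertices $s$ and $t$ by one path for each clause. Each path has a link for each literal of its clause, followed by a link for each variable; see Figure~\ref{fig:path}. The layout is adapted from Babin's serial chains~\cite{Babin}. The ends can be separated either by switching off both literals of one variable, or by switching off the true literals of a satisfying assignment.

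\begin{figure}[t]
\centering
\begin{tikzpicture}[
  every node/.style={font=\small},
  v/.style={draw,circle,minimum size=0.5cm,inner sep=0pt},
  arr/.style={-{Latex[length=2mm]},thick}]
  \node[v] (s) at (0,0) {$s$};
  \node[v] (a) at (1.6,0) {};
  \node[v] (b) at (3.2,0) {};
  \node[v] (c) at (4.8,0) {};
  \node[v] (d) at (7,0) {};
  \node (e) at (8.4,0) {$\cdots$};
  \node[v] (f) at (9.8,0) {};
  \node[v] (t) at (12,0) {$t$};
  \draw[arr] (s) -- node[above] {$\lambda_{k,1}$} (a);
  \draw[arr] (a) -- node[above] {$\lambda_{k,2}$} (b);
  \draw[arr] (b) -- node[above] {$\lambda_{k,3}$} (c);
  \draw[arr] (c) -- node[above] {$v_1,\neg v_1$} (d);
  \draw[arr] (d) -- (e);
  \draw[arr] (e) -- (f);
  \draw[arr] (f) -- node[above] {$v_n,\neg v_n$} (t);
\end{tikzpicture}
\caption{The path of clause $k$. A link constrains its two ends unless all its labels are off.}
\label{fig:path}
\end{figure}

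We show that all solutions not arising in the second way are generated by polynomially many. Idempotence splits this into two tasks. First we hold the switches fixed and generate the vertex values from a small family of simple patterns. Then we hold a pattern fixed and generate the switches. Minimality of the two domains supplies the operations needed for these tasks, through theorems of Szendrei and Zhuk.

The result has the following limits. The tractable side is the known algorithm of~\cite{IMMVW}; our contribution is the matching lower bound. We do not classify languages without constants. We can remove quotient domains from the main theorem for conservative algebras, but not in general. Finally, testing a given list on the tractable side reduces to subpower membership~\cite{BMS}, which we do not treat.

\section{Preliminaries}

All algebras are finite and idempotent, and may have infinitely many basic operations. Operations act coordinatewise on products. A \emph{subuniverse} is a subset closed under the operations, and $\Sg(X)$ is the least subuniverse containing $X$. In particular $\Sg(\emptyset)=\emptyset$. A \emph{polynomial} operation is a term operation in which some arguments have been fixed to constants.

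A \emph{factor} of $\A$ is a quotient of a subalgebra of $\A$. A \emph{projection factor} is a two-element factor all of whose operations are projections. An algebra is \emph{strictly simple} if it has at least two elements, is simple, and has no proper subuniverse with more than one element.

An \emph{instance} $I$ over $\A$ has finitely many variables, each with a factor of $\A$ as its domain, and a list of constraints. A constraint consists of a tuple of variables and an explicit table, which is a subuniverse of the product of their domains. The instance is \emph{one-sorted} if all domains are subalgebras of $\A$. We write $|I|$ for its encoding length and $\gen(I)$ for the least size of a generating set of $\Sol(I)$.

\begin{problem}[Generator Completeness for $\A$]
Given an instance $I$ over $\A$ and a list $\M\subseteq\Sol(I)$, decide whether $\Sg(\M)=\Sol(I)$.
\end{problem}

A \emph{generation algorithm} outputs some generating set of $\Sol(I)$, which need not be minimal. It is \emph{output-polynomial} if it runs in time polynomial in $|I|+\gen(I)$.

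The algebra $\A$ has \emph{few subpowers} if $\A^n$ has at most $2^{n^{O(1)}}$ subuniverses. For $k\ge2$, a \emph{$k$-cube operation} has its arguments indexed by the nonempty sets $J\subseteq\{1,\ldots,k\}$. For every $j$ and all $a,b$, it takes the value $a$ when the arguments with $j\in J$ equal $b$ and the others equal $a$. A Mal'tsev operation, satisfying $m(a,b,b)=m(b,b,a)=a$, gives a $2$-cube operation. A majority operation gives a $3$-cube operation.

\begin{theorem}[Known results]
\label{thm:known}
Let $\A$ be a finite idempotent algebra.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item \textup{\cite{BIMMVW,IMMVW}} $\A$ has few subpowers if and only if some term operation is a cube operation. In that case a generating set for any one-sorted instance can be computed in polynomial time.
  \item \textup{\cite{Barto}} If $\A$ is the polymorphism algebra of a finite language and is modular, then it has few subpowers.
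  \item \textup{\cite{MMM}} $\A$ has no cube term if and only if it has a \emph{blocker}. This is a pair of subuniverses $\emptyset\ne U\subsetneq B$ such that every term $f$ has an index $i$ with $f(b_1,\ldots,b_r)\in U$ whenever $b_1,\ldots,b_r\in B$ and $b_i\in U$.
  \item \textup{\cite{Zhuk}} One of the following holds.
  \begin{itemize}
    \item There is $\kappa$ such that every $\A^n$ is generated by the tuples with $a_i\ne a_{i+1}$ for at most $\kappa$ indices $i$.
    \item There are proper subsets $\alpha,\beta$ with $\alpha\cup\beta=A$ such that every operation $f$ has an index $i$ with the following property: for both $S\in\{\alpha,\beta\}$, if $a_i\in S$ then $f(a_1,\ldots,a_r)\in S$.
  \end{itemize}
\end{enumerate}
\end{theorem}

\begin{lemma}[Products]
\label{lem:products}
$\Sg(X\times Y)=\Sg(X)\times\Sg(Y)$.
\end{lemma}

\begin{proof}
By idempotence, $\Sg(X\times\{y\})=\Sg(X)\times\{y\}$ for each $y\in Y$. Now apply the same observation in the second coordinate, for each fixed element of $\Sg(X)$.
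\end{proof}

\begin{lemma}[Hybrids]
\label{lem:hybrids}
Let $c$ be a $k$-cube operation on $D$, let a finite set $W$ be partitioned into blocks, and let $x,y\in D^W$. For a set $P$ of blocks, let $y^P$ agree with $x$ on the blocks in $P$ and with $y$ elsewhere. Then $x$ lies in the closure of $\{y^P:|P|<k\}$ under $c$.
\end{lemma}

\begin{proof}
We show by induction on $|P|$ that every $y^P$ lies in this closure. If $|P|\ge k$, choose distinct $W_1,\ldots,W_k\in P$. Apply $c$ with the tuple $y^{P\setminus\{W_j:\,j\in J\}}$ in argument $J$. On $W_j$, the arguments with $j\in J$ agree with $y$ and the others agree with $x$, so the result agrees with $x$. On every other block all arguments agree with $y^P$. Hence the result is $y^P$.
\end{proof}

Call a pair $(\B,U)$ with $\emptyset\ne U\subsetneq B$ \emph{tight} if no proper subuniverse of $\B$ meets both $U$ and $B\setminus U$.

\begin{lemma}[Powers of a tight pair]
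\label{lem:tight}
Suppose $\A$ has no projection factor, $\B$ is a subalgebra of $\A$, and $(\B,U)$ is tight. Then a generating set of $\B^n$ can be listed in time polynomial in $n$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:known}(iv) to $\B$. The first alternative gives the claim. In the second, $\alpha$ and $\beta$ are proper subuniverses, so each lies inside $U$ or inside $B\setminus U$. Since they cover $B$, they are exactly these two sets. They are then the classes of a congruence whose quotient is a projection factor, a contradiction.
\end{proof}

\begin{lemma}[Projection factors]
\label{lem:projection}
If $\A$ has a projection factor, then \problemname{Generator Completeness} is coNP-hard, and there is no output-polynomial generation algorithm unless $\mathrm P=\mathrm{NP}$. Both statements hold for one-sorted instances with ternary constraints.
\end{lemma}

\begin{proof}
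Every relation on a projection factor is invariant. Thus the preimages of the relations defined by $3$-clauses are subuniverses of $\A^3$. A $3$-CNF formula becomes an instance whose solution set is empty exactly when the formula is unsatisfiable. In that case, and only then, the empty list is complete. An output-polynomial algorithm would report the empty list in polynomial time and so decide satisfiability.
\end{proof}

\section{Switches in non-modular algebras}

\begin{definition}
Let $\B$ and $\C$ have the same signature, let $|C|\ge2$, and let $\emptyset\ne U\subsetneq B$. The pair $(\B,U)$ is a \emph{switch for $\C$} if the following holds for every term $f$ and every index $i$. If $f$ depends on its $i$th argument in $\C$, then
\[
  b_i\in U\quad\Longrightarrow\quad f(b_1,\ldots,b_r)\in U
  \qquad\text{for all }b_1,\ldots,b_r\in B.
\]
\end{definition}

By idempotence, every term depends on some argument in $\C$. Hence $U$ is a subuniverse. A switch for $\C$ is also a switch for every factor of $\C$ with at least two elements, because dependence in a factor implies dependence in $\C$.

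\subsection{Existence}

We use Day's theorem~\cite{Day}, with its variables permuted. An algebra is modular if and only if it has terms $m_0,\ldots,m_N$ in variables $w_1,w_2,w_3,w_4$ satisfying these identities:
\begin{itemize}
  \item $m_0=w_1$, $m_N=w_2$, and $m_j(x,x,y,y)=x$ for every $j$;
  \item consecutive terms agree on $(x,y,x,y)$ or agree on $(x,y,z,z)$.
\end{itemize}
The next argument follows the ideas of~\cite{FV,BCV,Oprsal}.

\begin{lemma}
\label{lem:free}
Suppose $\A$ is not modular. Let $\F$ be the free algebra on two generators $x,y$ in the variety of $\A$. Then some pair $(\F,U)$ is a switch for a quotient of $\F$.
\end{lemma}

\begin{proof}
The algebra $\F$ is a subalgebra of a finite power of $\A$. By Lemma~\ref{lem:products}, $\F\times\F$ is generated by
\[
  e_1=(x,x),\qquad e_2=(x,y),\qquad e_3=(y,x),\qquad e_4=(y,y).
\]
Let $\gamma$ be the congruence of $\F\times\F$ generated by $(e_3,e_4)$. Elements related by $\gamma$ have equal first coordinates. For $b\in F$ put
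\[
  \gamma_b=\{(c,c'):(b,c)\mathrel\gamma(b,c')\}.
\]
By idempotence, $\gamma_b$ is a congruence of $\F$. Since $\gamma_y$ identifies the two generators, it is the full relation.

We claim that $\gamma_x$ is not full. Otherwise $e_1\mathrel\gamma e_2$. Then a chain leads from $e_1$ to $e_2$ in which each step joins, in one order or the other,
\[
  f(e_3,e_1,e_2,e_3,e_4)\quad\text{and}\quad f(e_4,e_1,e_2,e_3,e_4)
\]
for some term $f$. Write down $w_1$, then the two terms $f(w_3,w_1,\ldots,w_4)$ and $f(w_4,w_1,\ldots,w_4)$ of each step in the order of the chain, and finally $w_2$. All elements of the chain have first coordinate $x$, so every listed term satisfies $m(x,x,y,y)=x$. The two terms of one step agree on $(x,y,z,z)$. Any other two consecutive terms have the same value at $(e_1,\ldots,e_4)$, so they agree on $(x,y,x,y)$. By Day's theorem $\A$ is modular, a contradiction.

Choose a maximal proper congruence $\eta\supseteq\gamma_x$ of $\F$, and put
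\[
  U=\{b\in F:\gamma_b\not\subseteq\eta\}.
\]
Then $y\in U$ and $x\notin U$. Let $b=f(b_1,\ldots,b_r)$, where $b_i\in U$ and $b\notin U$. Fix arbitrary $c_j\in F$ for $j\ne i$, and let $p(c)=f(c_1,\ldots,c,\ldots,c_r)$, with $c$ in position $i$. The map $p$ sends pairs in $\gamma_{b_i}$ to pairs in $\gamma_b\subseteq\eta$, and it preserves $\eta$. By maximality, the join of $\gamma_{b_i}$ and $\eta$ is the full relation. Hence $p$ is constant modulo $\eta$. Thus $f$ does not depend on its $i$th argument in $\F/\eta$, and $(\F,U)$ is a switch for $\F/\eta$.
\end{proof}

\begin{proposition}[Minimal switch]
\label{prop:switch}
If $\A$ is not modular, there are a subalgebra $\B$ of $\A$, a tight pair $(\B,U)$, and a strictly simple factor $\C$ of $\A$ such that $(\B,U)$ is a switch for $\C$.
\end{proposition}

\begin{proof}
Start with Lemma~\ref{lem:free}. Replace $\F/\eta$ by a smallest factor $\C$ of it with at least two elements. Then $\C$ is strictly simple.

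For a subalgebra $\D$ of $\A^n$, call the sets $D_a=\{d\in D:d_1=a\}$ its slices. Each slice is a subuniverse, and a nonempty slice is isomorphic to a subalgebra of $\A^{n-1}$.

Write $\C$ as a homomorphic image of such a $\D$, with $n\ge1$ least. If the image of a slice had two elements, it would be all of $C$, contradicting the choice of $n$. So the homomorphism factors through the first projection, and $\C$ is a factor of $\A$.

Similarly, choose a switch $(\D,U)$ for $\C$ with $\D$ a subalgebra of $\A^n$ and $n\ge1$ least. A slice meeting both $U$ and its complement would give a switch with smaller $n$. So $U$ is a union of slices, and the first projection gives a switch inside $\A$. Finally, restrict to a smallest subuniverse that meets both $U$ and its complement.
\end{proof}

\subsection{The operations of the switched algebra}

\begin{lemma}
\label{lem:kinds}
A strictly simple idempotent algebra $\C$ is of one of the following kinds.
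\begin{enumerate}
  \item[\textup{(P)}] It has two elements, and all its operations are projections.
  \item[\textup{(S)}] Its elements can be named $0,1$ so that every term operation is a meet of variables and $x\wedge y$ is a term operation.
  \item[\textup{(Q)}] Some polynomial operation of $\C$ is a $k$-cube operation with $k\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|C|=2$. By Post's classification~\cite{Post}, a clone containing both constants consists of the essentially unary operations in it, or of meets and constants, or of joins and constants, or else contains the majority operation or $x+y+z$. Applying this to the polynomial operations gives the claim.

Suppose $|C|\ge3$. By Szendrei's classification~\cite{Szendrei87,Szendrei92}, the term operations of $\C$ are one of the following:
\begin{enumerate}[label=(\alph*)]
  \item the idempotent term operations of a module;
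  \item all idempotent operations commuting with a permutation group $G$;
  \item all idempotent operations that commute with a permutation group $G$ fixing an element $0$, and preserve some or all of the relations $C^r\setminus(C\setminus\{0\})^r$.
\end{enumerate}
In case (a), $x-y+z$ is a Mal'tsev term. Let $d(x,y,z)$ equal $z$ if $x=y$, and $x$ otherwise. This Mal'tsev operation commutes with every permutation, so it is a term in case (b). In case (c), define $h(w,x,y,z)$ to be $0$ if $w=0$, and $d(x,y,z)$ otherwise. It is idempotent, commutes with $G$, and preserves all the stated relations. Hence it is a term. Fixing $w\ne0$ shows that $d$ is a polynomial.
\end{proof}

Kind (Q) cannot be avoided by looking for a semilattice elsewhere.

\begin{example}
Let $\B$ and $\C$ have universe $\{0,1\}$ and two ternary operations. In $\B$ these are $x\wedge(y\vee z)$ and $x\wedge y\wedge z$. In $\C$ they are $x$ and $x+y+z$. Induction on terms shows that $(\B,\{0\})$ is a switch for $\C$. By the slice argument above, the only strictly simple factors of $\B\times\C$ are $\B$ and $\C$, and both are of kind (Q). The reduction below therefore applies to an algebra with no semilattice factor and no projection factor.
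\end{example}

\section{The reduction}

From now through Section~\ref{sec:correct}, let $\A$ be non-modular and without a projection factor, unless stated otherwise. Fix $\B,U,\C$ as in Proposition~\ref{prop:switch}. Then $\C$ is of kind (S) or (Q). Let $\preceq$ be the order $0\le1$ in kind (S), and equality in kind (Q). In both cases $\preceq$ is reflexive, transitive, and preserved by the operations of $\C$. Put
\[
  R=\{(b,c,c')\in B\times C\times C:\ b\in U\ \text{or}\ c\preceq c'\}.
\]

\begin{lemma}
\label{lem:essential}
Let $f$ be a term. If $f(c_1,\ldots,c_r)\not\preceq f(c_1',\ldots,c_r')$ in $\C$, then $c_i\not\preceq c_i'$ for some index $i$ on which $f$ depends in $\C$. Consequently, $R$ is a subuniverse of $\B\times\C\times\C$.
\end{lemma}

\begin{proof}
For each index $i$ on which $f$ does not depend, replace $c_i'$ by $c_i$. This changes neither value, and the first claim follows because $f$ preserves $\preceq$. Now apply $f$ to triples $(b_i,c_i,c_i')\in R$. If the last two coordinates of the result violate $\preceq$, the index just found has $b_i\in U$. By the switch property, the first coordinate of the result lies in $U$.
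\end{proof}

Let $\varphi$ be a $3$-CNF formula with variables $v_1,\ldots,v_n$ and $m$ clauses. By repeating literals and clauses, we may assume that $m\ge3$ and that clause $k$ is $\lambda_{k,1}\vee\lambda_{k,2}\vee\lambda_{k,3}$. Let $L$ be the set of all $2n$ literals.

For each clause $k$ take a path
\[
  s=g_{k,0},\ g_{k,1},\ \ldots,\ g_{k,n+2},\ g_{k,n+3}=t.
\]
The paths share only $s$ and $t$. Let $W$ be the set of all their vertices. The \emph{link} $(k,j)$ runs from $g_{k,j-1}$ to $g_{k,j}$ and has the label set
\[
  \Lambda_{k,j}=
  \begin{cases}
    \{\lambda_{k,j}\}, & 1\le j\le3,\\
    \{v_{j-3},\neg v_{j-3}\}, & 4\le j\le n+3.
  \end{cases}
\]
The instance $I_\varphi$ has a variable $z_\lambda$ with domain $\B$ for each $\lambda\in L$, and a variable $x_w$ with domain $\C$ for each $w\in W$. Its constraints are
\[
  (z_\lambda,x_u,x_w)\in R
  \qquad\text{for every link from $u$ to $w$ and every label $\lambda$ of that link.}
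\]
In kind (S) we add the constraint $x_s=1$.

For $z\in B^L$ put $\Off(z)=\{\lambda:z_\lambda\in U\}$. A link is \emph{broken} if all its labels lie in $\Off(z)$. Thus the ternary constraints say that $x_u\preceq x_w$ along every unbroken link. We say that $z$ has a \emph{conflict at $i$} if $v_i,\neg v_i\in\Off(z)$. Equivalently, link $(k,i+3)$ is broken on every path.

A solution $(z,x)$ is \emph{regular} if $x_s\preceq x_t$ or $z$ has a conflict. Regularity can be tested in polynomial time.

\subsection{The supplied generators}

For $1\le i\le n$ and $c,c'\in C$, the \emph{step tuple} $y^{i,c,c'}\in C^W$ has value $c$ at $g_{k,j}$ for $j<i+3$, and value $c'$ for $j\ge i+3$. Constant tuples are step tuples. An \emph{interval} is a set of consecutive vertices of one path that contains neither $s$ nor $t$.

A tuple $x\in C^W$ is \emph{simple} if it arises from a step tuple by overwriting at most two intervals, each with a constant value. In kind (S) we also require $x_s=1$.

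For simple $x$, let $\Need(x)$ be the set of labels of the links, from $u$ to $w$, for which $x_u\not\preceq x_w$. Then
\begin{equation}
  \{z:(z,x)\in\Sol(I_\varphi)\}=U^{\Need(x)}\times B^{L\setminus\Need(x)}.
  \label{eq:box}
\end{equation}
Values of $x$ change only at the links $(k,i+3)$, which all carry the same two labels, and at no more than four links bounding the intervals. Hence $|\Need(x)|\le10$.

Let $G_x$ be the product of all of $U^{\Need(x)}$ with the generating set of $\B^{L\setminus\Need(x)}$ from Lemma~\ref{lem:tight}. By Lemma~\ref{lem:products}, $G_x$ generates the set~\eqref{eq:box}. The supplied list is
\[
  \M_\varphi=\{(z,x):x\text{ is simple},\ z\in G_x\}.
\]

\begin{lemma}
\label{lem:supplied}
Every member of $\M_\varphi$ is a regular solution.
\end{lemma}

\begin{proof}
It is a solution by~\eqref{eq:box}. Suppose $x$ arises from $y^{i,c,c'}$ and $x_s\not\preceq x_t$. Then $c\not\preceq c'$. Since $m\ge3$, some path $k$ has no overwritten interval. Its link $(k,i+3)$ gives $v_i,\neg v_i\in\Need(x)\subseteq\Off(z)$.
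\end{proof}

\section{Generation of the regular solutions}

For $z\in B^L$, let $F_z=\{x:(z,x)\in\Sol(I_\varphi)\}$. By idempotence this is a subuniverse of $\C^W$. We show that the vertex values of a regular solution are generated by simple tuples with the \emph{same} switch values $z$.

\subsection{Algebras with a cube polynomial}

\begin{lemma}
\label{lem:cube-case}
Suppose $\C$ is of kind \textup{(Q)} and $(z,x)$ is a regular solution. Then $x$ lies in the subuniverse generated by the simple members of $F_z$.
\end{lemma}

\begin{proof}
Partition $W$ into the connected components of the undirected graph of unbroken links. The set $F_z$ consists exactly of the tuples that are constant on each component. Every component containing neither $s$ nor $t$ is an interval.

If $z$ has a conflict at $i$, let $y=y^{i,x_s,x_t}$. Otherwise $x_s=x_t$ by regularity, and we let $y$ be the constant tuple with this value. In both cases $y$ is a step tuple in $F_z$ that agrees with $x$ at $s$ and at $t$. It therefore agrees with $x$ on the components of $s$ and $t$.

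Let $P$ be a set of at most two components. The hybrid $y^P$ of Lemma~\ref{lem:hybrids} is constant on every component, so it lies in $F_z$. It arises from $y$ by overwriting at most two intervals with constants, so it is simple.

All constant tuples are also simple members of $F_z$. Hence the subuniverse generated by the simple members is closed under every polynomial operation of $\C$, acting coordinatewise. In particular it is closed under a $k$-cube operation with $k\le3$. By Lemma~\ref{lem:hybrids} it contains $x$.
\end{proof}

\subsection{Semilattices}

\begin{lemma}
\label{lem:semi-case}
Suppose $\C$ is of kind \textup{(S)} and $(z,x)$ is a regular solution. Then $x$ is a meet of simple members of $F_z$.
\end{lemma}

\begin{proof}
For each vertex $w$ with $x_w=0$, let $Z_w$ consist of $w$ and all vertices from which $w$ can be reached forward along unbroken links. Then $x$ vanishes on $Z_w$, so $s\notin Z_w$. Let $x^w$ be the tuple whose zero set is $Z_w$. It belongs to $F_z$, and $x$ is the meet of the tuples $x^w$ and the all-ones tuple. The all-ones tuple is a simple member of $F_z$.

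If $w\ne t$, then $Z_w$ is an interval, so $x^w$ is simple. If $w=t$, then $x_s=1$ and $x_t=0$, so regularity gives a conflict. Let $i$ be the largest index of a conflict. On every path, link $(k,i+3)$ is broken and all later links are unbroken. Hence $x^t=y^{i,1,0}$, which is simple.
\end{proof}

\begin{proposition}
\label{prop:generation}
For every $\varphi$, every regular solution lies in $\Sg(\M_\varphi)$.
\end{proposition}

\begin{proof}
Let $(z,x)$ be regular. If $x'\in F_z$ is simple, then $z$ belongs to the set~\eqref{eq:box} for $x'$. By Lemma~\ref{lem:products},
\[
  (z,x')\in\Sg(G_{x'}\times\{x'\})\subseteq\Sg(\M_\varphi).
\]
By Lemmas~\ref{lem:cube-case} and~\ref{lem:semi-case}, these tuples $x'$ generate $x$. Applying Lemma~\ref{lem:products} again, now with $z$ fixed, gives $(z,x)\in\Sg(\M_\varphi)$.
\end{proof}

\section{The formula-dependent solutions}

\begin{lemma}[Inheritance]
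\label{lem:inherit}
Let $(z,x)$ result from applying a term to solutions $(z^1,x^1),\ldots,(z^r,x^r)$. If $x_s\not\preceq x_t$, then some $i$ satisfies
\[
  x^i_s\not\preceq x^i_t\qquad\text{and}\qquad\Off(z^i)\subseteq\Off(z).
\]
In particular, the regular solutions form a subuniverse.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:essential} gives an index $i$ with $x^i_s\not\preceq x^i_t$ on which the term depends in $\C$. The switch property, applied to each coordinate $z_\lambda$, gives the inclusion. If $(z^i,x^i)$ is regular, then $z^i$ has a conflict, and so does $z$.
\end{proof}

\begin{lemma}[Irregular solutions]
\label{lem:irregular}
If $(z,x)$ is an irregular solution, then $\Off(z)$ contains no complementary literals and meets every clause. Conversely, for every satisfying assignment $\alpha$ there is an irregular solution for which $\Off(z)$ is the set of literals true under $\alpha$.
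\end{lemma}

\begin{proof}
Let $(z,x)$ be irregular. Since $x_s\not\preceq x_t$ and $\preceq$ is transitive, every path has a broken link. There is no conflict, so this link is one of the first three. This proves the first claim.

Given $\alpha$, choose $z_\lambda\in U$ for true literals and $z_\lambda\notin U$ for false ones. Choose $c\not\preceq c'$ in $C$; in kind (S) this means $c=1$ and $c'=0$. On each path pick a link labelled by a true literal of its clause. Assign $c$ to the vertices before that link and $c'$ to those after it. This is an irregular solution.
\end{proof}

\section{Correctness and complexity}
\label{sec:correct}

\begin{theorem}[Correctness of the reduction]
\label{thm:correct}
For every $\varphi$, the set $\Sg(\M_\varphi)$ consists exactly of the regular solutions. It equals $\Sol(I_\varphi)$ if and only if $\varphi$ is unsatisfiable.
\end{theorem}

\begin{proof}
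The first statement follows from Lemma~\ref{lem:supplied}, Proposition~\ref{prop:generation} and Lemma~\ref{lem:inherit}. By Lemma~\ref{lem:irregular}, an irregular solution exists exactly when $\varphi$ is satisfiable.
\end{proof}

\begin{lemma}[Polynomial size]
\label{lem:size}
The instance $I_\varphi$ and the list $\M_\varphi$ are computable in polynomial time.
\end{lemma}

\begin{proof}
The instance has $O(mn)$ variables and constraints, and its tables are fixed. There are $O(n)$ step tuples and $O(mn^2)$ intervals, hence $O(m^2n^5)$ simple tuples. Each $G_x$ is the product of a set of at most $|B|^{10}$ tuples with a set computable in polynomial time.
\end{proof}

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\A$ be any finite idempotent algebra that is not modular. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
  \item \problemname{Generator Completeness} for $\A$ is coNP-hard;
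  \item unless $\mathrm P=\mathrm{NP}$, there is no output-polynomial generation algorithm for $\A$.
\end{enumerate}
Both statements hold for instances whose constraints have arity at most three.
\end{theorem}

\begin{proof}
If $\A$ has a projection factor, use Lemma~\ref{lem:projection}. Otherwise (a) follows from Theorem~\ref{thm:correct} and Lemma~\ref{lem:size}.

For (b), suppose an algorithm runs in time $q(|I|+\gen(I))$, with $q$ an increasing polynomial. Run it on $I_\varphi$ for $q(|I_\varphi|+|\M_\varphi|)$ steps. Accept if it halts and every tuple it outputs is regular. If $\varphi$ is unsatisfiable, then $\gen(I_\varphi)\le|\M_\varphi|$ and all solutions are regular, so we accept. If $\varphi$ is satisfiable, the regular solutions form a proper subuniverse. Every generating set then contains an irregular solution, so we reject. This decides satisfiability in polynomial time.
\end{proof}

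For $\A=(\{0,1\},\wedge)$ the instance $I_\varphi$ is a Horn formula. In this case the theorem gives Babin's lower bound, without his additional promise that the supplied list is irredundant.

\section{Consequences across constraint languages}

\subsection{Finite languages}

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let $\Gamma$ be a finite constraint language with constants, and let $\A$ be its polymorphism algebra. If $\A$ has few subpowers, generators for every instance over $\A$ can be computed in polynomial time. Otherwise both conclusions of Theorem~\ref{thm:main} hold, for constraints of arity at most three.
\end{theorem}

\begin{proof}
Suppose $\A$ has few subpowers. The product $\A^+$ of all its factors has the same cube term. By idempotence, each factor embeds into $\A^+$ by fixing the other coordinates. Every instance over $\A$ thus becomes a one-sorted instance over $\A^+$, and Theorem~\ref{thm:known}(i) applies. If $\A$ does not have few subpowers, it is not modular by Theorem~\ref{thm:known}(ii). Apply Theorem~\ref{thm:main}.
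\end{proof}

An algebra is \emph{conservative} if every subset is a subuniverse. This is the setting of languages that allow an arbitrary list of permitted values for each variable.

\begin{corollary}
For conservative $\A$, Theorems~\ref{thm:main} and~\ref{thm:dichotomy} hold for one-sorted instances.
\end{corollary}

\begin{proof}
The domain $\B$ is already a subalgebra. Write $\C=\C'/\theta$, with $\C'$ a subalgebra of $\A$. Two elements from different $\theta$-classes form a subalgebra that embeds into $\C$. Since $\C$ is strictly simple, this embedding is onto. So $\C$ is isomorphic to a subalgebra of $\A$.
\end{proof}

\subsection{Conjunctive queries}

A conjunctive query over $\Gamma$ is an existentially quantified conjunction of equalities and constraints from $\Gamma$. Its answers form a subuniverse of a power of the polymorphism algebra. Completeness and output-polynomial generation are defined as for instances.

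\begin{theorem}
\label{thm:queries}
Let $\Gamma$ be a finite constraint language with constants. If its polymorphism algebra has few subpowers, generators for the answers to a conjunctive query over $\Gamma$ can be computed in polynomial time. Otherwise completeness of a list of answers is coNP-hard, and there is no output-polynomial generation algorithm unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

The proof is in Appendix~\ref{app:queries}. It is easier than that of Theorem~\ref{thm:main}, since the inner vertices can be hidden.

\subsection{Arbitrary idempotent algebras}

An algebra that does not come from a finite language may be modular without having few subpowers. An example is $(\{0,1\},x\vee(y\wedge\neg z))$. For such algebras we use hypergraph dualization in place of Horn translation.

\begin{theorem}
\label{thm:eth}
Assume ETH. A finite idempotent algebra has an output-polynomial generation algorithm for one-sorted instances of unrestricted arity if and only if it has few subpowers.
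\end{theorem}

Appendix~\ref{app:eth} derives this from Mary's lower bound for hypergraphs of bounded rank~\cite{Mary}. That bound followed the ETH lower bound for general dualization by Kobayashi, Kurita and Wasa~\cite{KKW}.

\subsection{The size of a smallest generating set}

\begin{corollary}
\label{cor:gap}
For every non-modular finite idempotent algebra there is a constant $c$ such that it is NP-hard to distinguish
\[
  \gen(I)\le|I|^c\qquad\text{from}\qquad\gen(I)\ge2^{|I|^{1/3}},
\]
even for constraints of arity at most three.
\end{corollary}

The counting argument is in Appendix~\ref{app:gap}.

\section{Conclusion}

The hardness of translating Horn rules into characteristic models is one case of a general fact. Every non-modular idempotent algebra contains a switch, and a switch suffices to hide satisfying assignments among otherwise easily generated solutions. For finite languages with constants, the few subpowers algorithm therefore already covers every case in which output-polynomial generation is possible, unless $\mathrm P=\mathrm{NP}$.

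Three questions remain. Does the dichotomy extend to languages without constants? Can quotient domains always be removed from Theorem~\ref{thm:main}? Does every modular idempotent algebra have an output-polynomial generation algorithm for each fixed bound on the arity?

\appendix

\section{Conjunctive queries}
\label{app:queries}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Let $\A$ be the polymorphism algebra. If it has few subpowers, compute generators for the quantifier-free part of the query and project them to the free variables.

Suppose it does not. Every nonempty subuniverse of a power of $\A$ is definable by a conjunctive query over $\Gamma$~\cite{Geiger}. If $\A$ has a projection factor, Lemma~\ref{lem:projection} therefore applies. Otherwise use Theorem~\ref{thm:known}(ii) and Proposition~\ref{prop:switch} to obtain a tight switch $(\B,U)$ for a factor $\C=\C'/\theta$. The proof of Lemma~\ref{lem:essential}, with equality as $\preceq$, shows that
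\[
  R'=\{(b,c,c')\in B\times C'\times C':\ b\in U\ \text{or}\ c\mathrel\theta c'\}
\]
is a subuniverse of $\A^3$. Fix a query defining it.

Build the ternary constraints of $I_\varphi$ with $R'$ in place of $R$, and quantify all vertex variables except $x_s$ and $x_t$. A tuple $(z,c,c')\in B^L\times C'\times C'$ is an answer exactly when $c\mathrel\theta c'$ or every path has a broken link. Call it regular if $c\mathrel\theta c'$ or $z$ has a conflict.

Every regular tuple is an answer. As in Lemmas~\ref{lem:inherit} and~\ref{lem:irregular}, the regular tuples form a subuniverse, and an irregular answer exists exactly when $\varphi$ is satisfiable. The regular tuples are the union of $O(n)$ sets
\[
  U^N\times B^{L\setminus N}\times\{(c,c')\},\qquad |N|\le2.
\]
By Lemmas~\ref{lem:products} and~\ref{lem:tight}, generators for these sets can be listed in polynomial time. Both lower bounds now follow as in Theorem~\ref{thm:main}.
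\end{proof}

\section{Blockers and minimal transversals}
\label{app:eth}

We use the following theorem of Mary~\cite{Mary}. Under ETH, for no computable $f$ is there an algorithm that lists the $Q$ minimal transversals of every hypergraph with $n$ vertices and edges of size at most $r$ in time $n^{f(r)}(Q+1)^{o(r)}$.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Few subpowers suffices by Theorem~\ref{thm:known}(i). Suppose $\A$ does not have few subpowers. By Lemma~\ref{lem:projection} we may assume that it has no projection factor.

Choose a smallest subalgebra $\B$ without a cube term. By Theorem~\ref{thm:known}(iii) it has a blocker, and by minimality this blocker has the form $U\subsetneq B$. A proper subuniverse meeting both $U$ and $B\setminus U$ would also have a blocker. Hence $(\B,U)$ is tight, and Lemma~\ref{lem:tight} gives polynomial-size generating sets for the powers of $\B$. By minimality, the subalgebra on $U$ has a cube term. Lemma~\ref{lem:hybrids}, with singleton blocks, gives polynomial-size generating sets for its powers as well.

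Let $H$ be a hypergraph on $\{1,\ldots,n\}$, with $n\ge2$ and nonempty edges of size at most $r$. Take variables $z_1,\ldots,z_n$ with domain $\B$. For each edge $e$, require $z_j\in U$ for some $j\in e$. This relation is a subuniverse by the blocker property. The resulting instance $I_H$ has length $n^{O(r)}$.

Put $\Off(z)=\{j:z_j\in U\}$. The solutions are the tuples for which $\Off(z)$ is a transversal. They form the union of the sets $U^T\times B^{\{1,\ldots,n\}\setminus T}$ over the $Q$ minimal transversals $T$. By Lemma~\ref{lem:products},
\[
  \gen(I_H)\le Q\cdot n^{O(1)}.
\]

Now let $\M$ be any generating set, and let $T$ be a minimal transversal. Choose a solution $z$ with $\Off(z)=T$, and write $z=f(z^1,\ldots,z^p)$ with $z^1,\ldots,z^p\in\M$. The blocker property gives an index $i$ with $\Off(z^i)\subseteq T$. Since $\Off(z^i)$ is a transversal, it equals $T$.

Thus all minimal transversals occur among the sets $\Off(z)$ with $z\in\M$, and they can be selected in polynomial time. An output-polynomial generation algorithm would list them in time $n^{O(r)}(Q+1)^{O(1)}$, contradicting Mary's theorem.
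\end{proof}

\section{Counting generators}
\label{app:gap}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Start with a $3$-CNF formula having at most $\sigma$ variables and at most $\sigma$ clauses. Add $\sigma$ new variables. Then add the clause $v_i\vee\neg v_i\vee\neg v_i$ for every variable, old or new. The resulting formula $\varphi$ is either unsatisfiable or has at least $2^\sigma$ satisfying assignments.

If $\A$ has a projection factor, regard $\varphi$ as an instance on that factor. Every set of tuples is closed, so $\gen$ equals the number of satisfying assignments.

Otherwise use $I_\varphi$, which has length $O(\sigma^2\log\sigma)$. If $\varphi$ is unsatisfiable, $\gen(I_\varphi)$ is polynomially bounded by Theorem~\ref{thm:correct} and Lemma~\ref{lem:size}. Suppose $\alpha$ satisfies $\varphi$, and let $T_\alpha$ be its set of true literals. Lemma~\ref{lem:irregular} gives an irregular solution with $\Off(z)=T_\alpha$. By Lemma~\ref{lem:inherit}, every generating set contains an irregular solution $(z',x')$ with $\Off(z')\subseteq T_\alpha$. This set meets every added clause, so it equals $T_\alpha$. Different assignments therefore need different generators, and $\gen(I_\varphi)\ge2^\sigma$.

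In both cases $\sigma\ge|I|^{1/3}$ for large $\sigma$, which gives the stated gap.
\end{proof}

\end{document}
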